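# A sharper and uniform bound for the moment Bautin index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ and $q$ be complex polynomials with $\deg P\le n$. We show that if the first $\deg q+1+\binom n2$ moments $\int_a^bP^kq\,dz$ vanish, then all of them vanish. The previous general bound, due to Batenkov and Binyamini, was $\deg q+2+3(n-1)^2$. We also show that these first moments control the size of all the others, uniformly in $P$ and $q$. When $P(a)=P(b)$, the case arising from the Abel equation, we obtain a smaller bound with the optimal growth rate in $\deg q$.

## 1. Introduction

Fix $a\ne b$ in $\mathbb C$. For $P,f\in\mathbb C[z]$ consider the two moment sequences
$$
m_k=\int_a^bP^kfP'\,dz,\qquad \widetilde m_k=\int_a^bP^kf\,dz\qquad(k\ge0).
$$
The *moment Bautin index* $N(n,\ell)$ is the least $B$ such that, whenever $\deg P\le n$ and $\deg f\le\ell$, the equalities $m_0=\dots=m_{B-1}=0$ force all $m_k$ to vanish. Define $\widetilde N(n,\ell)$ in the same way from the $\widetilde m_k$. Define $N_0$ and $\widetilde N_0$ by allowing only those $P$ with $P(a)=P(b)$. We call this the *closed case*.

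### Known results

Special cases, including $\deg P=2,3$, were studied by Blinov, Briskin and Yomdin [BBY, BrY]. The best general bounds known to me are those of Batenkov and Binyamini [BB]: for $n\ge2$,
$$
N(n,\ell)\le \ell+3(n-1)^2,\qquad \widetilde N(n,\ell)\le \ell+2+3(n-1)^2. \tag{1}
$$

These bounds concern exact vanishing. A stronger property is *Taylor domination*, in which the first few moments bound all the others uniformly in the parameters. It is known to hold with some unspecified number of moments, by noetherianity [FY, HRT]. Batenkov and Yomdin [BaY] single out uniform Taylor domination for moments of piecewise algebraic functions as an important problem.

### New results

We treat all four indices together. Put $w=P'$ for the sequence $m_k$ and $w=1$ for the sequence $\widetilde m_k$, and write $\mu_k=\int_a^bP^kwf\,dz$. Define $e$ and $h$ by the following table, where $n\ge2$ in the closed case.

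| index | $e$ | $h$ |
|---|---|---|
| $N,\ \widetilde N$ | $n$ | $\ell+1$ |
| $N_0$ | $n-1$ | $\ell-\lfloor \ell/n\rfloor$ |
| $\widetilde N_0$ | $n-1$ | $\ell+1-\lfloor(\ell+1)/n\rfloor$ |

Set
$$B=h+\binom e2 .$$
Call $(P,f)$ *admissible* if $\deg P\le n$, $\deg f\le\ell$ and, in the closed case, $P(a)=P(b)$. Let $\|\cdot\|$ be the maximum norm on the segment $[a,b]$.

**Theorem 1.** Each of the four indices is at most the corresponding $B$. In particular,
$$
N(n,\ell),\ \widetilde N(n,\ell)\ \le\ \ell+1+\frac{n(n-1)}2 .
$$

This is strictly smaller than (1) for every $n\ge2$, and the coefficient of $n^2$ drops from $3$ to $1/2$. The same number of moments gives Taylor domination.

**Theorem 2.** For every $\kappa>1$ there is $C=C(n,\ell,\kappa)$ such that all admissible pairs with $\|P\|\le1$ satisfy
$$
|\mu_k|\le C\kappa^k\max_{j<B}|\mu_j|\qquad\text{for all }k\ge0. \tag{2}
$$
Moreover, there is $c=c(n,\ell)>0$ with the following property. For every admissible pair, the series $\sum\mu_ky^k$ either vanishes identically or has at most $B-1$ zeros, counted with multiplicity, in the disc $|y|\,\|P\|<c$.

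Algebraically, Theorem 1 places every moment in the radical of the ideal $(\mu_0,\dots,\mu_{B-1})$. Theorem 2 places it in the integral closure, and so bounds the reduced Bautin index of [HRT]. The estimate stays uniform when the degree of $P$ drops, and near pairs whose moments all vanish. To my knowledge, no explicit number of moments was previously known to suffice for (2).

For an individual $P$ the bound improves further. Put $b_v=\deg P-\#P^{-1}(v)$, the number of critical points over $v$ counted with multiplicity.

**Theorem 3.** Let $(P,f)$ be admissible with $\deg P=n$. If $\mu_k=0$ for all
$$k<B^*:=B-\sum_v\binom{b_v}2,$$
then all $\mu_k$ vanish. In particular, if some fibre of $P$ has only $s$ points, then $h+s(n-1)$ moments suffice.

The next result shows how far these bounds can be from optimal.

**Proposition 4.**

1. Each index is at least the corresponding $h$. So for fixed $n$, Theorem 1 gives the exact growth rate in $\ell$: it is $1$ in general and $1-1/n$ in the closed case.
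2. $N(2,\ell)=\ell+2$ for $\ell\ge1$, and $\widetilde N(2,\ell)=\ell+2$ for $\ell\ge2$. Thus Theorem 1 is sharp for $n=2$.
3. $\widetilde N_0(3,\ell)=B$ for $\ell\equiv3\pmod 6$.
4. $N(n,\ell)\ge n$ for $\ell\ge1$.

The upper bound is still quadratic in $n$. I do not settle whether a bound linear in $n+\ell$ holds. The consequences for the Abel equation are in Section 5.

### Method

As in [BB, BB2], we study the exponents at infinity of a linear differential operator. We build the operator from repeated primitives rather than derivatives, using the map $r\mapsto P'\int r$ familiar from Brieskorn lattices. This creates no poles, so Cramer's rule bounds the degrees, by a count in the spirit of Shidlovskii's lemma. A residue argument then excludes negative integer exponents. That argument survives every degeneration of $(P,f)$, which is what gives Theorem 2.

## 2. The main estimate

Let $K=\bigcup_M\mathbb C((\epsilon^{1/M}))$ be the algebraically closed field of formal Puiseux series. Let $O\subset K$ be the ring of series of nonnegative order. A bar denotes evaluation at $\epsilon=0$. Polynomials over $K$ are integrated formally.

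**Proposition 5.** Let $P,f\in\mathbb C[[\epsilon]][z]$ with $\deg_zP=n\ge1$ and $\deg_zf\le\ell$. In the closed case assume $P(a)=P(b)$. Suppose that not all $\mu_k\in\mathbb C[[\epsilon]]$ vanish, and let $\nu$ be the first index at which $\operatorname{ord}_\epsilon\mu_k$ is minimal. Then
$$\nu<B^*=B-\sum_{v\in K}\binom{b_v}2 .$$

The leading coefficient of $P$ is allowed to vanish at $\epsilon=0$. The proof occupies the rest of this section.

Divide $f$ by $\mu_\nu$. Then $f\in K[z]$, and
$$
\mu_k\in O\ \text{ for all }k,\qquad \bar\mu_k=0\ \text{ for }k<\nu,\qquad \mu_\nu=1. \tag{3}
$$
Let $t$ act on $K[z]$ as multiplication by $P$. Define the $K[t]$-module
$$
E=wK[z]\quad\text{in the general case},\qquad E=wK[z]\big/P'K[P]\quad\text{in the closed case}.
$$
The functionals $\mu_k(r)=\int_a^bP^kr\,dz$ are well defined on $E$, and $\mu_k(tr)=\mu_{k+1}(r)$.

Define polynomials $r_j\in wK[z]$ by
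$$
r_0=wf,\qquad r_{j+1}(z)=P'(z)\int_a^zr_j .
$$
Then $\mu_k(r_0)=\mu_k$ and $\deg r_j\le\deg w+\ell+jn$. Let $d$ be the least integer such that $r_0,\dots,r_d$ are linearly dependent over $K[t]$ in $E$. Since $\mu_\nu(r_0)\neq0$, we have $r_0\ne0$ in $E$.

### 2.1. A relation of small degree

**Lemma 6.** The module $E$ is free of rank $e$, so $1\le d\le e$. There are $c_0,\dots,c_d\in K[t]$ with
$$
\sum_{j=0}^dc_jr_j=0\ \text{ in }E,\qquad c_d\ne0,\qquad \deg c_j\le B^*-j. \tag{4}
$$

*Proof.* For $0\le i<n$ put $\beta_i=wz^i$, except that for $w=1$ we take $\beta_{n-1}=P'$. The polynomials $P^k\beta_i$ have the distinct degrees $\deg w+kn+i$. Hence the $\beta_i$ form a $K[t]$-basis of $wK[z]$. One of them is $P'$, and deleting it gives a basis of $E$ in the closed case. So $E$ is free of rank $e$.

Let
$$h_i=\lfloor(\ell-i)/n\rfloor+1\ge0,$$
the number of integers in $[0,\ell]$ congruent to $i$ modulo $n$. The sum of the $h_i$ over the basis of $E$ is $h$. Write $r_j=\sum_iA_{ij}(t)\beta_i$ in $E$. Comparing degrees in $z$ gives
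$$\deg A_{ij}\le j-1+h_i .$$

The matrix $(A_{ij})$ with columns $j=0,\dots,d$ has rank $d$, and its first $d$ columns are independent. Choose $d$ rows on which those columns have nonzero determinant. Let $c_j$ be $(-1)^j$ times the minor on these rows that omits column $j$. The chosen rows span the row space over $K(t)$, so $\sum c_jr_j=0$. Also $c_d\ne0$, and
$$
\deg c_j\le h+\sum_{0\le l\le d,\ l\ne j}(l-1)=h+\binom d2-j. \tag{5}
$$
This proves (4) with $B$ in place of $B^*$, which is all that Theorems 1 and 2 need.

To reach $B^*$ we remove a common factor from the $c_j$. Fix $v\in K$ and put $\tau=t-v$. The $\tau$-adic completion of $wK[z]$ is $\prod_{P(\zeta)=v}wK[[z-\zeta]]$. In the factor indexed by $\zeta$ we claim that
$$
r_j\in P'K[P]+(P-v)^j\,wK[[z-\zeta]].
$$
This is clear for $j=0$. The map $r\mapsto P'\int_\zeta^zr$ preserves $P'K[P]$ and raises the order at $\zeta$ by $\operatorname{ord}_\zeta(P-v)$. Changing the lower limit from $\zeta$ to $a$ adds a constant multiple of $P'$. The claim follows by induction.

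Thus in the completion $\widehat E$ we have $r_j\in S+\tau^j\widehat E$, where $S$ is the submodule generated by the copies of $P'$ in the $n-b_v$ factors. In the closed case these generators sum to zero. So in both cases $S$ is generated by $e-b_v$ elements.

Put $x_v(d)=\max(0,\,d-e+b_v)$, and expand the exterior product of any $d$ of $r_0,\dots,r_d$. Each nonzero term has at least $x_v(d)$ factors from the modules $\tau^j\widehat E$, with distinct $j\ge0$. Hence every $c_j$ is divisible by $\tau^{\binom{x_v(d)}2}$.

Dividing by these factors for all $v$ replaces $\binom d2$ in (5) by
$$\phi(d)=\binom d2-\sum_v\binom{x_v(d)}2 .$$
For $d<e$, the relation $\sum_vb_v=n-1\le e$ gives
$$\sum_vx_v(d)\le\max\bigl(0,\,n-1-(e-d)\bigr)\le d .$$
Therefore $\phi(d+1)-\phi(d)=d-\sum_vx_v(d)\ge0$. So $h+\phi(d)\le h+\phi(e)=B^*$. ∎

Multiply all the $c_j$ by a common element of $K$ so that they lie in $O[t]$ and not all $\bar c_j$ vanish. Put
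$$D=\max_{\bar c_j\neq0}\,(\deg\bar c_j+j).$$
By (4), including the fact that $c_d\ne0$,
$$
D\le B^*,\qquad d\le B^*. \tag{6}
$$
Let $\gamma_j$ be the coefficient of $t^{D-j}$ in $\bar c_j$, taken to be $0$ if $j>D$. Define
$$
\chi(\alpha)=\sum_{j=0}^d\gamma_j[\alpha]_{d-j},\qquad [\alpha]_i=\alpha(\alpha-1)\cdots(\alpha-i+1).
$$
This is a nonzero complex polynomial of degree at most $d$.

### 2.2. No negative integer exponents

**Lemma 7.** No root of $\chi$ is a negative integer.

*Proof.* Let $F$ be the field of formal Puiseux series in $1/t$ over $\mathbb C$. Let $\Omega$ be the field of formal Puiseux series in $\epsilon$ over $F$. Both are algebraically closed, and $K[t]\subset\Omega$. Let $\partial=\partial/\partial t$ act termwise.

Let $z_1,\dots,z_n\in\Omega$ be the roots of $P(z)=t$. Differentiation gives $P'(z_i)\,\partial z_i=1$, so the roots are distinct. Put $g_i(r)=r(z_i)\,\partial z_i$. The maps $g_i$ are $K[t]$-linear, and
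$$g_i(P')=1,\qquad \partial g_i(r_{j+1})=g_i(r_j).$$

For $k\ge0$ choose a polynomial $R$ with $R'=P^kr$. Then $t^kg_i(r)=\partial\bigl(R(z_i)\bigr)$, and a derivative has no $t^{-1}$ term. Hence
$$
g_i(r)\ \text{contains none of the powers }t^{-1},t^{-2},t^{-3},\dots \tag{7}
$$

In the general case put $\psi_i=g_i$ for $1\le i\le n$. In the closed case put $\psi_i=g_i-g_n$ for $1\le i\le n-1$. The $\psi_i$ are well defined on $E$. By the Vandermonde determinant, $(g_1,\dots,g_n)$ identifies $wK[z]\otimes_{K[t]}\Omega$ with $\Omega^n$, and it sends $P'$ to $(1,\dots,1)$. So in both cases $(\psi_1,\dots,\psi_e)$ identifies $E\otimes_{K[t]}\Omega$ with $\Omega^e$.

Since $r_0,\dots,r_{d-1}$ are independent, we can renumber the $\psi_i$ so that $\det(\psi_i(r_j))_{1\le i\le d,\ 0\le j<d}\ne0$. Put $u_i=\psi_i(r_d)$ for $1\le i\le d$. Then $\partial^{d-j}u_i=\psi_i(r_j)$, so
$$
\sum_{j=0}^dc_j\,\partial^{d-j}u_i=0,\qquad W:=\det(\partial^lu_i)_{1\le i,l\le d}\ne0. \tag{8}
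$$

After multiplying by powers of $\epsilon$, we may assume that all $u_i$ lie in $F[[\epsilon^{1/M}]]$ for some $M$. Suppose there is a relation $\sum\lambda_i\bar u_i=0$ with $\lambda_i\in\mathbb C$ and some $\lambda_l=1$. Replace $u_l$ by $\epsilon^{-1/M}\sum\lambda_iu_i$. This keeps the $u_i$ in $F[[\epsilon^{1/M}]]$, preserves (8), and divides $W$ by $\epsilon^{1/M}$. Since $W$ remains a nonzero element of $F[[\epsilon^{1/M}]]$, the process stops.

At that point $\bar u_1,\dots,\bar u_d\in F$ are independent over $\mathbb C$. By Gaussian elimination we may assume that their leading terms are $t^{\alpha_1},\dots,t^{\alpha_d}$ with distinct $\alpha_i\in\mathbb Q$. We have only taken $K$-linear combinations, so by (7) no $\alpha_i$ is a negative integer.

Reducing (8) gives $\sum_j\bar c_j\,\partial^{d-j}\bar u_i=0$. The coefficient of $t^{\alpha_i+D-d}$ on the left is $\chi(\alpha_i)$. Thus $\alpha_1,\dots,\alpha_d$ are $d$ distinct roots of $\chi$, and $\chi$ has no others. ∎

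### 2.3. Proof of Proposition 5

Suppose that $\nu\ge B^*$. By (6), $\nu\ge d$ and $\nu\ge D$. Integration by parts gives
$$
(k+1)\,\mu_k(r_{j+1})=P(b)^{k+1}\mu_0(r_j)-\mu_{k+1}(r_j).
$$
Since $P(b)\in O$, induction on $j$ and (3) show that every $\mu_k(r_j)$ lies in $O$, and that
$$
\overline{\mu_k(r_j)}=(-1)^j\frac{k!}{(k+j)!}\,\bar\mu_{k+j}\qquad(0\le j\le\nu,\ k\ge0). \tag{9}
$$
In the inductive step the boundary term drops out because $\bar\mu_j=0$ for $j<\nu$.

Write $c_j=\sum_lc_{jl}t^l$. Apply $\mu_{\nu-D}$ to the relation (4), set $\epsilon=0$, and use (9):
$$
0=\sum_{j,l}\bar c_{jl}\,(-1)^j\frac{(\nu-D+l)!}{(\nu-D+l+j)!}\,\bar\mu_{\nu-D+l+j}.
$$
Terms with $l+j>D$ vanish by the definition of $D$. Terms with $l+j<D$ vanish by (3). The remaining terms give
$$\sum_j(-1)^j\gamma_j\,(\nu-j)!=0 .$$
On the other hand,
$$[d-\nu-1]_{d-j}=(-1)^{d-j}\frac{(\nu-j)!}{(\nu-d)!}.$$
Hence $\chi(d-\nu-1)=0$. Since $d-\nu-1$ is a negative integer, this contradicts Lemma 7. ∎

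## 3. Proofs of Theorems 1–3

The number $B$ is nondecreasing in $n$. If $P$ is constant in $z$, then $\widetilde m_k=P^k\widetilde m_0$ and $m_k=0$. In the closed case $\deg P=1$ is impossible. So Proposition 5 implies, for every admissible pair over $\mathbb C[[\epsilon]]$,
$$
\operatorname{ord}_\epsilon\mu_k\ge\min_{j<B}\operatorname{ord}_\epsilon\mu_j\qquad\text{for all }k. \tag{10}
$$

**Theorems 1 and 3.** Apply (10) and Proposition 5 to pairs that do not depend on $\epsilon$. The last assertion of Theorem 3 follows from $\binom n2-\binom{n-s}2\le s(n-1)$. ∎

**Theorem 2.** We use two standard results.

* **(A)** [LT, Théorème 2.1] Let $G,G_1,\dots,G_s$ be holomorphic near a point $x$. Suppose that $\operatorname{ord}G\ge\min_i\operatorname{ord}G_i$ along every holomorphic arc centred at $x$. Then $|G|\le C\max_i|G_i|$ near $x$ for some $C$. Both conditions are equivalent to $G$ being integral over $(G_1,\dots,G_s)$ at $x$.
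* **(B)** (Cartan; see [H, Chapter VII].) If $U\subset\mathbb C^p$ is open and convex, then every finitely generated ideal of the Fréchet algebra $\mathcal O(U)$ is closed.

An affine change of $z$ reduces us to $[a,b]=[0,1]$. The admissible pairs form a finite-dimensional vector space on which the $\mu_k$ are polynomials. By Hilbert's basis theorem, finitely many of them, say $\mu_0,\dots,\mu_M$, generate the ideal of all of them. In this vector space put
$$X=\{\|P\|\le1,\ \|f\|\le1\},\qquad U=\{\|P\|<\kappa,\ \|f\|<2\}.$$
By (10), (A) and the compactness of $X$,
$$
\max_{j\le M}|\mu_j|\le C_1\max_{j<B}|\mu_j|\quad\text{on }X. \tag{11}
$$

Let $J$ be the ideal of $\mathcal O(U)$ generated by $\mu_0,\dots,\mu_M$. By (B) and the open mapping theorem, the map $\mathcal O(U)^{M+1}\to J$, $(H_j)\mapsto\sum H_j\mu_j$, is open. Hence there is $C_2$ such that every bounded $G\in J$ can be written as $\sum_{j\le M}H_j\mu_j$ with $\sup_X|H_j|\le C_2\sup_U|G|$.

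Take $G=\mu_k$, for which $\sup_U|\mu_k|\le C_3\kappa^k$. Together with (11), this gives (2) on $X$. Linearity in $f$ removes the restriction on $\|f\|$.

For the count of zeros, the case $P=0$ is trivial, so rescale $P$ and $y$ to make $\|P\|=1$. If the series is nonzero, rescale $f$ so that $\max_{j<B}|\mu_j|=1$. By (2) with $\kappa=2$, these normalized series form a normal family on $|y|<1/2$. Every limit of them vanishes to order at most $B-1$ at $0$. If no $c$ worked, a sequence of them would have $B$ zeros tending to $0$, contradicting Hurwitz's theorem. ∎

## 4. Proof of Proposition 4

We use the theorem of Pakovich and Muzychuk [PM]. For nonconstant $P$ and a polynomial $r\ne0$, all integrals $\int_a^bP^kr\,dz$ vanish if and only if a primitive of $r$ is a sum of polynomials $Q_j(W_j)$, where $P=P_j(W_j)$ and $W_j(a)=W_j(b)$. In particular, this never happens when $P(a)\ne P(b)$. The indices do not depend on $a$ and $b$, so we may choose these freely.

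**1.** In the general case take $P=z$. Then only $f=0$ has all moments zero.

In the closed case take $P=(z-a)^{n-1}(z-b)$. If $P=P_1(W)$ with $W(a)=W(b)$, then $W(b)$ is the only zero of $P_1$, and it is simple. So $\deg P_1=1$. By [PM], all moments vanish exactly when $wf\in P'\mathbb C[P]$.

In each case the $f$ whose moments all vanish form a subspace of codimension $h$ among the polynomials of degree at most $\ell$. Fewer than $h$ linear equations cannot define this subspace.

**2.** Take $[a,b]=[-1,1]$, $P=z+xz^2$ and $s=\ell+1$. Let
$$T(x)=\det\Bigl(\int_{-1}^1P^kz^jw\,dz\Bigr)_{0\le j,k<s}.$$
Since $P(1)\ne P(-1)$ for every $x$, it suffices to show that the polynomial $T$ is nonconstant. A root of $T$ then gives $f\ne0$ whose first $s$ moments vanish but whose moments do not all vanish.

Let $\Delta$ be the Vandermonde determinant in $z_1,\dots,z_s$. Andréief's identity gives
$$
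T(x)=\frac1{s!}\int_{[-1,1]^s}\Delta^2\prod\bigl(1+x(z_i+z_j)\bigr)\,dz_1\cdots dz_s .
$$
The product runs over $i<j$ if $w=1$, and over $i\le j$ if $w=P'$. With $p_k=\sum_i z_i^k$, the coefficient of $x^2$ in the product is
$$\tfrac12(s\mp2)(sp_1^2-p_2),$$
with the upper sign for $w=1$.

Let $\Pi$ be the orthogonal projection of $L^2[-1,1]$ onto the polynomials of degree less than $s$. In the orthonormal Legendre basis, multiplication by $z$ is tridiagonal, with zero diagonal and off-diagonal entries $a_k$, where $a_k^2=k^2/(4k^2-1)$. For the probability density proportional to $\Delta^2$, the standard formulas for the mean and variance of a linear statistic give $\mathbb E\,p_1=0$ and
$$
\mathbb E\,p_2=\operatorname{tr}(\Pi z^2\Pi)=a_s^2+2\sum_{k=1}^{s-1}a_k^2,\qquad
\mathbb E\,p_1^2=\operatorname{tr}(\Pi z^2\Pi)-\operatorname{tr}\bigl((\Pi z\Pi)^2\bigr)=a_s^2 .
$$
The $a_k^2$ decrease, so $\mathbb E(sp_1^2-p_2)<0$ for $s\ge2$. Thus $T$ is nonconstant for $s\ge3$ if $w=1$, and for $s\ge2$ if $w=P'$.

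**3.** Take $P=z-z^3$ on $[-1,1]$ and $\ell=6j+3$, so that $B=4j+4$. Let $f=Q'$, where $Q$ lies in the span of the $2j+2$ monomials $z^i$ with $i\le6j+4$ and $i\equiv2,4\pmod6$.

The moments of even index vanish by parity. Choose $Q\ne0$ satisfying the $2j+1$ equations $\widetilde m_1=\widetilde m_3=\dots=\widetilde m_{4j+1}=0$. Then the first $4j+3$ moments vanish. Since $3\nmid\deg Q$, we have $Q\notin\mathbb C[P]$. As $\deg P$ is prime, [PM] shows that some moment is nonzero.

**4.** Take $f=z-b$ and $P(a)=0$. Integration by parts gives $(k+1)m_k=-\int_a^bP^{k+1}dz$. The $n-1$ homogeneous equations $m_0=\dots=m_{n-2}=0$ have a nonzero solution in the $n$-dimensional space of such $P$. By [MT], every nonzero polynomial $P$ has $\int_a^bP^kdz\ne0$ for infinitely many $k$. ∎

## 5. The Abel equation

Consider
$$y'=p(x)y^2+q(x)y^3,\qquad x\in[a,b],$$
with $\deg p=d_p\ge1$ and $\deg q\le d_q$. Assume that $P(x)=\int_a^xp$ satisfies $P(b)=0$. A solution is *periodic* if $y(a)=y(b)$. The equation has a *center* if all small solutions are periodic.

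Following [BBY], call $P$ *definite* if the vanishing of all $\int_a^bP^kq$ implies that $P$ and $\int q$ are polynomials in a common polynomial $W$ with $W(a)=W(b)$. That composition condition implies a center.

For definite $P$ and small $q$, [BB] bounds the number of small periodic solutions by $d_q+5+3d_p^2$. We replace this number by
$$
B=d_q+1-\Bigl\lfloor\frac{d_q+1}{d_p+1}\Bigr\rfloor+\binom{d_p}2 .
$$

**Corollary 8.**

1. Let $P$ be definite. There is $\eta>0$ such that, for $\|q\|<\eta$, the equation has either a center or at most $B$ periodic solutions with $|y(a)|<\eta$.
2. There is $c'>0$, depending only on $d_p$ and $d_q$, with the following property. Let $P$ be as above, not necessarily definite, and suppose that some $\int_a^bP^kq$ is nonzero. Then for all sufficiently small $\lambda\ne0$, the equation $y'=py^2+\lambda qy^3$ has at most $B$ periodic solutions with $|y(a)|\le c'/\|P\|$.

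*Proof.* Put $y_0=y(a)$. From $(1/y)'=-p-qy$ we get
$$y(b)-y_0=y_0\,y(b)\int_a^bqy\,dx .$$
For $q=0$ the solution is $y_0/(1-y_0P)$. Hence $\delta(y_0,q)=(y(b)-y_0)/y_0^3$ is holomorphic near $\{|y_0|<1/\|P\|\}\times\{0\}$, and locally uniformly
$$
\delta(y_0,q)=M_q(y_0)+O(\|q\|^2),\qquad M_q(y_0)=\sum_ky_0^k\int_a^bP^kq\,dx .
$$
Nonzero periodic solutions correspond to nonzero roots of $\delta$, so it suffices to bound the number of roots by $B-1$.

For part 2, $\delta(\cdot,\lambda q)/\lambda\to M_q$ as $\lambda\to0$. Apply Hurwitz's theorem and the closed case of Theorem 2, with $c'=\frac12\min(c,1)$.

For part 1, let $Z$ be the space of $q$ whose moments all vanish, and let $Z'$ be a complement. Write $q=q_0+q_1$ with $q_0\in Z$ and $q_1\in Z'$. Definiteness gives $\delta(\cdot,q_0)\equiv0$, so
$$\delta(\cdot,q)=M_{q_1}+O(\|q\|\,\|q_1\|).$$
Along any sequence $q\to0$ with $q\notin Z$, a subsequence of $\delta(\cdot,q)/\|q_1\|$ therefore converges to $M_{q^*}$ for some nonzero $q^*\in Z'$. By Theorem 1, $M_{q^*}$ vanishes to order at most $B-1$ at $0$. Hurwitz's theorem completes the proof. ∎
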